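\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{ques*}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ev}{\operatorname{ev}}
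\newcommand{\Si}{\Sigma^\infty}
\newcommand{\Ga}{\Gamma}
\newcommand{\wh}{\widehat}

\title{Asymptotic Borsuk-Ulam theorems\\ for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Borsuk-Ulam function $b_G$ of a compact Lie group $G$ measures how far a $G$-map between fixed-point-free representation spheres can lower the dimension. For every $G$ we decide whether $b_G$ is bounded and compute $\lim b_G(n)/n$. The function is unbounded exactly for finite $p$-groups and tori. It grows linearly, with an explicit slope, for abelian $p$-groups and tori, and sublinearly for every non-abelian $p$-group. The slopes come from a general theorem: up to an error $o(n)$ in $m$, the $K$-theory of cyclic subquotients gives the only obstructions to a $G$-map $S(nV)\to S(mW)$. Its proof uses the nilpotence theorem of stable homotopy theory.
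\end{abstract}

\section{Introduction}
Let $G$ be a non-trivial compact Lie group. Throughout, subgroups are closed, representations are orthogonal and finite-dimensional, and $\dim$ is the real dimension. The \emph{Borsuk-Ulam function} of Bartsch \cite{B} is
\[b_G(n)=\min\{\dim W \mid V^G=W^G=0,\ \dim V\ge n,\ \exists\ \text{$G$-map } S(V)\to S(W)\}.\]
The groups for which the Borsuk-Ulam theorem holds in its classical form have been classified.

\begin{theorem*}[Nagasaki \cite{N1}]
One has $b_G(n)\ge n$ for all $n$ if and only if $G$ is an elementary abelian $p$-group or a torus.
\end{theorem*}

This theorem does not say how badly the inequality fails for the other groups. Taking joins of maps shows that $b_G$ is subadditive, so the limit
\[\beta_G=\lim_{n\to\infty}b_G(n)/n=\inf_n b_G(n)/n\]
exists. It is the best constant in an inequality $\dim W\ge\beta_G\dim V$. One says that $G$ has the \emph{weak Borsuk-Ulam property} if $b_G$ is unbounded.

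\begin{ques*}
Which groups have the weak Borsuk-Ulam property, and what is the value of $\beta_G$?
\end{ques*}

Bartsch \cite[Theorems 1 and 2]{B} proved that finite $p$-groups have the weak Borsuk-Ulam property, and that every group with this property is $p$-toral, that is, an extension of a torus by a finite $p$-group. Nagasaki \cite{N2} showed that $S^1\times C_p$ does not have it. This settled the abelian groups and left the infinite non-abelian $p$-toral groups. For a cyclic group of order $p^k$ one has $b_G(n)=n/p^{k-1}+O(1)$. Here the lower bound comes from $K$-theory \cite{Mu,Vi,B0} and the upper bound from the work of Stolz \cite{St} and Meyer \cite{Me}; see Crabb \cite{Cr}. To our knowledge, $\beta_G$ had not been computed for any $p$-group that is neither cyclic nor elementary abelian.

We answer both parts of the question for all $G$. For a finite abelian $p$-group $G$ of exponent $p^k$, let $G[p^j]$ be the subgroup of elements of order dividing $p^j$, and put
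\[\kappa(G)=1+\Bigl(1-\frac1{|G[p]|}\Bigr)\sum_{j=1}^{k-1}|G[p^j]|.\]

\begin{theorem}\label{t1}
Let $G$ be a non-trivial compact Lie group.
\begin{enumerate}
\item If $G$ is a finite abelian $p$-group, then $\beta_G=1/\kappa(G)$. If $G$ is a torus, then $\beta_G=1$.
\item If $G$ is a non-abelian finite $p$-group, then $b_G$ is unbounded, but $b_G(n)=o(n)$.
\item For every other group, $b_G$ is bounded.
\end{enumerate}
\end{theorem}

For example, $\kappa(C_{p^k}{}^r)=p^{r(k-1)}$, $\kappa(C_{p^2}\times C_p{}^{r-1})=p^r$ and $\kappa(C_8\times C_2)=10$. Since $\kappa(G)=1$ only when $k=1$, the following corollary contains the theorem of \cite{N1} quoted above.

\begin{corollary}
The group $G$ has the weak Borsuk-Ulam property if and only if it is a finite $p$-group or a torus. One has $\beta_G>0$ if and only if $G$ is a finite abelian $p$-group or a torus, and $\beta_G=1$ if and only if $G$ is an elementary abelian $p$-group or a torus.
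\end{corollary}

The constants are derived from a result on arbitrary pairs of representations. Call $(V,W)$ \emph{admissible} if $W^K=0$ implies $V^K=0$ for all $K\le G$. This is necessary for the existence of a $G$-map $S(nV)\to S(mW)$ with $n\ge1$, and by elementary obstruction theory it is sufficient when $m$ is large (see \cite{BMS}). The least such $m$ is a subadditive function of $n$, so we may define
\[\lambda(V,W)=\lim_{n\to\infty}\frac1n\min\{m\mid \exists\ \text{$G$-map } S(nV)\to S(mW)\}.\]
A \emph{cyclic section} $K/H$ of $G$ is a pair of subgroups $H\lhd K$ whose quotient is non-trivial and cyclic of prime power order. We put
\[\nu_{K/H}(V)=\sum_\chi|\Ker\chi|,\]
where $\chi$ runs, with multiplicities, over the non-trivial characters of $K/H$ occurring in $V^H\otimes_\bR\bC$, and kernels are taken in $K/H$.

\begin{theorem}\label{t2}
Let $(V,W)$ be an admissible pair of representations of a compact Lie group. Then $\lambda(V,W)$ is the least number $\lambda\ge0$ such that
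\[\nu_{K/H}(V)\le\lambda\,\nu_{K/H}(W)\]
for all cyclic sections $K/H$ with $W^K=0$.
\end{theorem}

For the quaternion group $Q_8$, with $V=\bH$ and $W$ the sum of the three non-trivial real lines, the theorem gives $\lambda=0$. So the free $Q_8$-sphere $S^{4n-1}$ maps equivariantly to a fixed-point-free sphere of dimension $o(n)$. For $\mathrm{Pin}(2)$, with $V=\bH$ and $W$ the sign representation, only $C_4/1$ contributes and $\lambda=2$. This is the slope in Furuta's $10/8$ theorem \cite{Fu}, in agreement with the exact stable result of \cite{HLSX}.

Section 2 contains the reductions and the classical lower bound. In Section 3 we turn the inequalities of Theorem \ref{t2} into divisibility of Euler classes in complex cobordism, and in Section 4 we turn divisibility into equivariant maps. The deep input is a form of the nilpotence theorem \cite{DHS} due to Hopkins and Smith. Sections 5 and 6 complete the proof of Theorem \ref{t1}.

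\section{Basic properties and reduction of cases}
The first lemma is the analogue for $b_G$ of \cite[Proposition 2.1]{N1}.

\begin{lemma}\label{l-red}
If a quotient of $G$, or a subgroup of finite index in $G$, has bounded Borsuk-Ulam function, then so does $G$.
\end{lemma}
\begin{proof}
Maps for a quotient can be pulled back to $G$. Let $G'$ have finite index. A $G'$-map $S(V)\to S(W)$ extends radially to a map $V\to W$ that vanishes only at $0$. Applying it in each coordinate and normalising gives a $G$-map $S(\Ind_{G'}^GV)\to S(\Ind_{G'}^GW)$. Induction multiplies dimensions by the index and preserves the absence of fixed vectors.
\end{proof}

A $p$-toral group that is neither finite nor a torus has a subgroup of finite index of the following kind. We treat these in Section 6.

\begin{proposition}\label{p-ext}
Let $1\to T\to G\to C_p\to1$ be an extension in which $T$ is a torus of positive dimension. Then $b_G(n)\le4p+4$ for all $n$.
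\end{proposition}

The definitions give
\begin{equation}\label{e-hom}
\lambda(aV,bW)=\frac ab\,\lambda(V,W)\quad(a,b\ge1),\qquad \beta_G\le\lambda(V,W)\,\frac{\dim W}{\dim V},
\end{equation}
the latter for admissible pairs with $V\ne0$ and $W^G=0$. One half of Theorem \ref{t2} follows from the classical $K$-theory argument (compare \cite{Vi,B0}), which we recall.

\begin{proposition}\label{p-K}
If there is a $G$-map $f:S(V)\to S(W)$, then $\nu_{K/H}(V)\le\nu_{K/H}(W)$ for each cyclic section $K/H$ with $W^K=0$.
\end{proposition}
\begin{proof}
Note that $V^K=0$. Put $C=K/H$, $V'=V^H\otimes\bC$ and $W'=W^H\otimes\bC$. The join of $f^H$ with itself is a $C$-map $S(V')\to S(W')$. By the Gysin sequence in $C$-equivariant $K$-theory, $\prod_{\chi\in V'}(1-\chi)$ divides $\prod_{\chi\in W'}(1-\chi)$ in the representation ring of $C$. Evaluate at a generator $g$ of $C$, and let $\xi$ be a primitive $|C|$-th root of unity. In $\bZ[\xi]$, the number $1-\chi(g)$ has valuation $|\Ker\chi|$ at the prime $1-\xi$ for each $\chi\ne1$. The inequality follows.
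\end{proof}

\section{Divisibility of Euler classes}
In this section $A$ is a compact abelian Lie group and its character group $\wh A$ is written additively. For a unitary representation $V$, let $e(V)\in MU^*(BA)$ be the Euler class in complex cobordism.

\begin{proposition}\label{p-div}
Let $(V,W)$ be an admissible pair of unitary representations of $A$. Suppose that $\nu_{K/H}(V)\le\nu_{K/H}(W)$ for all cyclic sections $K/H$ of $A$ with $W^K=0$. Then there is an integer $c\ge0$ such that $e(V)^n$ divides $e(W)^{n+c}$ for all $n$.
\end{proposition}

By a \emph{valuation} $v$ on a commutative ring $R$ we mean a homomorphism from $R$ to a valuation ring, followed by the valuation of that ring. Its values are non-negative elements of an ordered abelian group, or $\infty$. We need the valuative criterion for integral dependence in the following form.

\begin{lemma}\label{l-val}
Let $a,b\in R$. Suppose that $v(a)\le v(b)$ for every valuation $v$ with $v(b)<\infty$. Then there is an integer $c\ge0$ with $b^{n+c}\in a^nR$ for all $n$.
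\end{lemma}
\begin{proof}
Let $R'$ be the $R$-subalgebra of $R[1/b]$ generated by $a/b$. Suppose that $a/b$ lies in a maximal ideal $\mathfrak m$ of $R'$, and take a minimal prime $\mathfrak p\subset\mathfrak m$. As $b$ is not a zero divisor in $R'$, we have $b\notin\mathfrak p$. A valuation ring dominating $(R'/\mathfrak p)_{\mathfrak m}$ then gives $v(b)<v(a)$, a contradiction.

Hence $a/b$ is a unit of $R'$. Clearing denominators gives a relation $b^{c+1}=\sum_{i=1}^{c+1}r_ia^ib^{c+1-i}$ in $R$. So the ideal $J=(a,b)$ satisfies $J^{c+1}=aJ^c$, and thus $J^{n+c}=a^nJ^c$.
\end{proof}

Now let $R=\bigoplus_iMU^{2i}(BA)$ and fix a valuation $v$ on $R$. Write $x_\chi=e(\chi)$ and $v(\chi)=v(x_\chi)$ for $\chi\in\wh A$. The formal group law shows that
\begin{equation}\label{e-fgl}
x_{\chi-\psi}\in(x_\chi-x_\psi)R^\times,\qquad x_{q\chi}\in qx_\chi+x_\chi^2R\quad(q\in\bZ).
\end{equation}
In particular $v(\chi-\psi)\ge\min\{v(\chi),v(\psi)\}$. So the characters with $v(\chi)=\infty$ form a subgroup $B$, and $v(\chi)$ depends only on the class of $\chi$ modulo $B$. Let $K\le A$ be the common kernel of the characters in $B$. Then $v$ is a function on $\wh K=\wh A/B$, finite away from $0$.

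The next inequality is modelled on Drinfeld's notion of a level structure \cite{Dr}.

\begin{lemma}\label{l-root}
For every prime $p$ and every $\chi\in\wh K$,
\[v(\chi)\ge\sum_{\psi\in\wh K,\ p\psi=\chi}v(\psi).\]
\end{lemma}
\begin{proof}
Let $\psi_1,\dots,\psi_r\in\wh A$ represent the distinct solutions; we may assume $r\ge1$. Put $y_i=x_{\psi_1-\psi_i}$, and let $f(t)$ be the $p$-series of the formal group law. By (\ref{e-fgl}), $v(y_i-y_j)<\infty$ for $i\ne j$. Also $v(f(y_i))=\infty$, because $p(\psi_1-\psi_i)\in B$.

Divided differences of a power series are again power series. So Newton's interpolation formula gives elements $c_1,\dots,c_r\in R$ such that, for every Euler class $t$ of a character,
\[f(t)\equiv\sum_{i=1}^rc_i\prod_{j<i}(t-y_j)\quad \bmod\ \prod_{j=1}^r(t-y_j)\,R.\]
Substituting $t=y_1,\dots,y_r$ in turn, we find $v(c_i)=\infty$ for all $i$. Substituting $t=x_{\psi_1}$ now gives
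\[v(\chi)=v(f(x_{\psi_1}))\ge\sum_jv(x_{\psi_1}-y_j)=\sum_jv(\psi_j).\qedhere\]
\end{proof}

For a cyclic $\bZ_{(p)}$-submodule $C\ne0$ of some $\bZ_{(p)}$-module and an element $\chi\ne0$ of that module, set
\[n_C(\chi)=\#\{(j,\psi)\mid j\ge0,\ \psi\text{ generates }C,\ p^j\psi=\chi\}.\]
This is $0$ if $\chi\notin C$. For $\chi\in C$ it equals $1$ if $C$ is infinite, and $[C:\langle\chi\rangle]$ if $C$ is finite. When $C$ is the character group of a cyclic section, the latter number is $|\Ker\chi|$.

\begin{proof}[Proof of Proposition \ref{p-div}]
Let $v$ be a valuation with $v(e(W))<\infty$. By Lemma \ref{l-val} it suffices to prove $v(e(V))\le v(e(W))$. With $K$ as above, we have $W^K=0$, and so $V^K=0$.

Let $p$ be the residue characteristic of the valuation ring if this is positive, and any prime otherwise. Consider the subgroup $\Lambda=\{\chi\in\wh K\mid v(\chi)>0\}$. By (\ref{e-fgl}), $v(q\chi)=v(\chi)$ for $\chi\in\Lambda$ and $q$ prime to $p$. Hence $\Lambda$ has only $p$-torsion and embeds in $\Lambda_{(p)}$, and $v$ extends to a function on $\Lambda_{(p)}$ that is invariant under $\bZ_{(p)}^\times$. For $0\ne\chi\in\Lambda_{(p)}$ put
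\[w(\chi)=v(\chi)-\sum_{\psi\in\Lambda_{(p)},\ p\psi=\chi}v(\psi).\]
This function is also invariant under $\bZ_{(p)}^\times$, so it depends only on the submodule $C$ generated by $\chi$, and we denote it by $w(C)$. Since $\Lambda_{(p)}/\Lambda$ has no $p$-torsion, Lemma \ref{l-root} gives $w(C)\ge0$. As $\Lambda_{(p)}$ is finitely generated, a non-zero $\chi$ is not infinitely divisible by $p$. Iterating the definition of $w$ therefore gives a finite sum
\begin{equation}\label{e-dec}
v(\chi)=\sum_{j\ge0}\ \sum_{p^j\psi=\chi}w(\psi)=\sum_Cw(C)\,n_C(\chi).
\end{equation}

For $U=V$ or $W$, let $n_C(U)$ be the sum of $n_C(\chi)$ over the characters $\chi$ of $U|_K$ that lie in $\Lambda$, counted with multiplicity. The other characters have $v(\chi)=0$, so $v(e(U))=\sum_Cw(C)n_C(U)$. It remains to check that $n_C(V)\le n_C(W)$.

If $C$ is finite, it lies in $\Lambda$ and is the character group of a cyclic section $K/H$. Then $2n_C(U)=\nu_{K/H}(U)$, and the hypothesis applies.

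If $C$ is infinite, $C\cap\Lambda$ is infinite cyclic and is the character group of a quotient $K/H\cong S^1$. Then $2n_C(U)=\dim U^H$. Choose a prime $q$ dividing none of the weights of $K/H$ on $V^H\oplus W^H$; these weights are non-zero. Let $K'/H$ be the subgroup of order $q$. Then $W^{K'}=0$ and $\nu_{K'/H}(U)=\dim U^H$, so the hypothesis applies again.
\end{proof}

\section{From Euler classes to equivariant maps}
We first fix some finite data. Let $H_1,\dots,H_\ell$ be pairwise non-conjugate subgroups of $G$, numbered so that there is no $G$-map $G/H_i\to G/H_j$ for $i<j$. Put $\Ga_i=N_G(H_i)/H_i$. Let $F_i$ be the manifold of complete flags in a faithful unitary representation of $\Ga_i$. Its isotropy groups are abelian. Like every compact smooth $\Ga_i$-manifold, it has a finite $\Ga_i$-CW structure \cite{Il}, so its cells have the form $\Ga_i/A\times D^k$ with $A$ in a finite set $\cA_i$ of abelian subgroups. Fix an integer $h$ greater than the dimension of every $F_i$.

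\begin{proposition}\label{p-map}
Let $(V,W)$ be an admissible pair of unitary representations of $G$. Suppose that every isotropy group of every sphere $S(n(V\oplus W))$ is conjugate to some $H_i$, and that $e(V^{H_i})$ divides $e(W^{H_i})$ in $MU^*(BA)$ for all $i$ and all $A\in\cA_i$. Then $\lambda(V,W)\le1$.
\end{proposition}

The idea is that $o(n)$ extra copies of $W$ raise the Adams-Novikov filtration of the stable Euler class of $nW$ on $S(nV)$ so far that the class must vanish. We need the following known bound. Let $\bS$ be the sphere spectrum and $I$ the fibre of the unit $\bS\to MU$.

\begin{theorem}[Hopkins-Smith; see {\cite[Section 3]{Ma}} and {\cite[Appendix B]{BHS}}]\label{t-HS}
For a prime $p$, let $r_p(d)$ be the least $r$ such that the composite $I^{\wedge r}\to\bS\to\tau_{\le d}\bS_{(p)}$ is null. Then $r_p(d)=o(d)$ as $d\to\infty$.
\end{theorem}

In the language of \cite{Ma}, $r_p(d)$ is the exponent of nilpotence of the Postnikov truncation $\tau_{\le d}\bS_{(p)}$ over $MU$, or equivalently over $BP$.

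The integral version follows. The map $I\to\bS_{(p)}$ lifts to the fibre of $\bS_{(p)}\to H\bZ_{(p)}$, whose homotopy starts in degree $2p-3$. Hence $r_p(d)\le1+d/(2p-3)$, and so
\[r(d):=\max_pr_p(d)=o(d).\]
Since the group $[I^{\wedge r},\tau_{\le d}\bS]$ is finitely generated, the map $I^{\wedge r(d)}\to\tau_{\le d}\bS$ is null.

Let $\cO$ be the full subcategory of the topological orbit category of $G$ on the orbits $G/H_i$. We work in the stable $\infty$-category $\cS=\Fun(\cO^{\mathrm{op}},\Sp)$, with the objectwise smash product. A pointed $G$-space $Y$ defines the object $\Si Y:G/H_i\mapsto\Si Y^{H_i}$. Evaluation at $G/H_i$ is a functor $\ev_i:\cS\to\Fun(B\Ga_i,\Sp)$ preserving colimits and smash products. For a $G$-space $X$ and a representation $U$ with one-point compactification $S^U$, the constant map at $0$ defines the \emph{stable Euler class}
\[a_U:\Si X_+\to\Si S^U.\]

\begin{definition*}
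A map $f$ in $\cS$ is \emph{negligible} if $MU\wedge\ev_if$ is null in $\Fun(BA,\Sp)$ for all $i$ and all $A\in\cA_i$.
\end{definition*}

The use of flag manifolds in the next lemma follows \cite{MNN}.

\begin{lemma}\label{l-ghost}
A composite of $\ell h\,r(d)$ negligible maps becomes null after smashing with $\tau_{\le d}\bS$.
\end{lemma}
\begin{proof}
We use the ghost lemma: if $\Phi'\to\Phi\to\Phi''$ is a cofibre sequence of exact functors, $\Phi''(f)=0$ and $\Phi'(g)=0$, then $\Phi(gf)=0$. Indeed, $\Phi(f)$ lifts to $\Phi'$, where $g$ kills it.

Let $f$ be negligible and $A\in\cA_i$. The map of function spectra
\[F((\Ga_i/A)_+,MU\wedge\ev_if)\]
is coinduced from a null map, so it is null in $\Fun(B\Ga_i,\Sp)$. By the skeletal filtration of $F_i$, the functor $F((F_i)_+,MU)\wedge\ev_i(-)$ kills any composite of $h$ negligible maps. The projective bundle theorem shows that $MU$ is a retract of $F((F_i)_+,MU)$ in $\Fun(B\Ga_i,\Sp)$. So $MU\wedge\ev_i(-)$ kills such a composite too.

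Put $E=\tau_{\le d}\bS$ and $r=r(d)$. As $E$ is a ring spectrum, the map $E\wedge I^{\wedge r}\to E$ is null. Thus $E$ is a retract of its cofibre, which has a filtration with the $r$ layers $E\wedge I^{\wedge j}\wedge MU$, $0\le j<r$. It follows that $E\wedge\ev_i(-)$ kills any composite of $hr$ negligible maps.

It remains to show that a composite of maps $f_i:Z_{i-1}\to Z_i$ $(1\le i\le\ell)$ in $\cS$ with $\ev_if_i=0$ is null. We claim that $Z_0\to Z_i$ factors through an object $Z_i'$ that vanishes at $G/H_1,\dots,G/H_i$. Start with $Z_0'=Z_0$. The left adjoint $L_i$ of $\ev_i$ is a Kan extension along a full subcategory. It satisfies $\ev_iL_i\simeq\mathrm{id}$, and $\ev_jL_i=0$ for $j<i$ by our numbering. By adjunction, $Z'_{i-1}\to Z_i$ is null on $L_i\ev_iZ'_{i-1}$. So we may take for $Z_i'$ the cofibre of $L_i\ev_iZ'_{i-1}\to Z'_{i-1}$. Finally $Z'_\ell=0$.
\end{proof}

Given maps $u_j:P_j\to P_j'$ $(1\le j\le M)$ in $\cS$, consider the cubical diagram
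\[J\longmapsto\bigwedge_{j\in J}P_j\wedge\bigwedge_{j\notin J}P'_j,\qquad J\subset\{1,\dots,M\},\]
whose arrows point towards smaller subsets. Let $Q^k=Q^k(u_1,\dots,u_M)$ be its colimit over the subsets with $|J|\ge k$. These objects form a tower
\[Q^M\to\dots\to Q^1\to Q^0=P'_1\wedge\dots\wedge P'_M.\]

\begin{lemma}\label{l-cube}
If $u:P\to P'$ is negligible, then each map
\[Q^{k+1}(u,\dots,u)\to Q^k(u,\dots,u)\]
is negligible.
\end{lemma}
\begin{proof}
Apply $\ev_i$ and restrict to $\Fun(BA,\Sp)$. There the arrow $MU\wedge u$ is equivalent to $MU\wedge z$, where $z:P\to P'$ is the zero map. Moving the factor $MU$ to each position in turn, we see that the cubes for $(u,\dots,u)$ and $(z,\dots,z)$ become equivalent after smashing with $MU$.

The arrow $z$ is the direct sum of $P\to0$ and $0\to P'$. Its cube is therefore a direct sum of cubes, each of which is zero away from a single vertex. Consider such a cube, with value $Z$ at the vertex $J_0$. Then $Q^k=0$ for $k>|J_0|$. The cube is the cofibre of a map between the diagrams that are constant at $Z$ on $\{J\subsetneq J_0\}$ and on $\{J\subset J_0\}$, respectively, and zero elsewhere. Hence for $k\le|J_0|$,
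\[Q^k\simeq Z\wedge\operatorname{cofibre}\bigl((\Delta_k)_+\to S^0\bigr),\]
where $\Delta_k$ is the nerve of $\{J\subsetneq J_0\mid|J|\ge k\}$. Passing to complements identifies $\Delta_k$ with the $(|J_0|-k-1)$-skeleton of the simplex on $J_0$. For $k<|J_0|$, the inclusion $\Delta_{k+1}\subset\Delta_k$ factors through a cone, so $Q^{k+1}\to Q^k$ is null.
\end{proof}

We shall use coverings in which every point is covered many times, a device familiar from the work of Kolmogorov and Ostrand \cite{Os}.

\begin{lemma}\label{l-cover}
Let $X_1,\dots,X_M$ be invariant open subsets of a $G$-space $X$ such that every point lies in at least $m$ of them. Suppose that for each $j$ we are given a map of arrows from $\Si(X_j)_+\to\Si X_+$ to $u_j:P_j\to P'_j$, with second component $a_j:\Si X_+\to P'_j$. Then the product $a_1\cdots a_M:\Si X_+\to Q^0$ factors through $Q^m$.
\end{lemma}
\begin{proof}
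Put $X_J=\bigcap_{j\in J}X_j$ and $X_\emptyset=X$. The diagonal maps and the given maps of arrows define a map from the cube $J\mapsto\Si(X_J)_+$ to the cube of $(u_1,\dots,u_M)$. At $J=\emptyset$ it is the product $a_1\cdots a_M$. The sets $X_J$ with $|J|\ge m$ cover $X$, and for each point the poset of those $J$ for which $X_J$ contains it has a greatest element. So their homotopy colimit is $X$, and the same holds on each fixed-point set \cite[Theorem A.3.1]{Lu}. Take colimits over $|J|\ge m$.
\end{proof}

The last lemma removes the stabilisation. It rests on the standard fact that the stable Euler class is a complete obstruction in the metastable range; compare \cite{KW}.

\begin{lemma}\label{l-unst}
Let $V,W$ be as in Proposition \ref{p-map}. If $a_{MW}$ is null on $S(nV)$, then $\lambda(V,W)\le M/n$.
\end{lemma}
\begin{proof}
For $c\ge1$, put $X=S(nV\oplus cW)$ and $U=(M+c)W$. The space $X$ is covered by two invariant open sets that map to $S(nV)$ and $S(cW)$, respectively. The class $a_{MW}$ is null on the first and $a_{cW}$ on the second. By Lemma \ref{l-cover}, with $m=1$ and $P_1=P_2=0$, the class $a_U$ is null on $X$.

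Let $\Pi(G/H_i)$ be the space of paths from $0$ to $\infty$ in $\Omega^\infty\Si S^{U^{H_i}}$. A null-homotopy of $a_U$ is a map $X\to\Pi$ of presheaves of spaces on $\cO$. The rays from the origin define a map $S(U)\to\Pi$. If $y_i=\dim U^{H_i}>0$, its value at $G/H_i$ is equivalent to the stabilisation map $S^{y_i-1}\to\Omega^\infty\Si S^{y_i-1}$, which is $(2y_i-3)$-connected by Freudenthal's theorem.

If $X^{H_i}\ne\emptyset$, then $W^{H_i}\ne0$ by admissibility, and so $\dim X^{H_i}\le2y_i-3$ once $c$ is large. All cells of $X$ have the form $G/H_i\times D^k$ with $k\le\dim X^{H_i}$. We can therefore lift $X\to\Pi$ to $S(U)$ cell by cell, up to homotopy, and obtain a $G$-map
\[S(nV\oplus cW)\to S(MW\oplus cW).\]
Using this map $k$ times, each time joined with the identity of the unused summands, gives a $G$-map $S(knV\oplus cW)\to S((kM+c)W)$. Restrict it to $S(knV)$ and let $k\to\infty$.
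\end{proof}

\begin{proof}[Proof of Proposition \ref{p-map}]
Let $u:\Si S(V)_+\to\Si S^W$ be the stable Euler class of $W$ on $S(V)$. Under the Thom isomorphism, $MU\wedge\ev_iu$ corresponds over $BA$ to the image of $e(W^{H_i})$ in $MU^*(EA\times_AS(V^{H_i}))$. The class $e(V^{H_i})$ maps to zero in this ring and divides $e(W^{H_i})$. Hence $u$ is negligible.

For $n\ge1$ put
\[d=n\dim V,\qquad m=\ell h\,r(d),\qquad M=n+m-1.\]
Choose linear forms $\phi_1,\dots,\phi_M$ on $\bR^n$, any $n$ of which are independent. In $X=S(nV)=S(\bR^n\otimes V)$ let
\[X_j=\{x\mid(\phi_j\otimes1)(x)\ne0\}.\]
A point of $X$ is annihilated by at most $n-1$ of the forms, so it lies in at least $m$ of the sets $X_j$. Normalising $\phi_j\otimes1$ gives a $G$-map $X_j\to S(V)$. Together with $a_W$ it defines a map of arrows from $\Si(X_j)_+\to\Si X_+$ to $u$.

By Lemma \ref{l-cover}, $a_{MW}:\Si X_+\to\Si S^{MW}$ factors through the map $Q^m(u,\dots,u)\to Q^0$. By Lemma \ref{l-cube}, this map is a composite of $m$ negligible maps. By Lemma \ref{l-ghost}, $a_{MW}$ becomes null in $\tau_{\le d}\bS\wedge\Si S^{MW}$, and so it lifts to $\tau_{>d}\bS\wedge\Si S^{MW}$. The values of the latter object are $d$-connected, while $X$ is built from cells $G/H_i\times D^k$ with $k<d$. Thus $a_{MW}$ is null on $S(nV)$. Lemma \ref{l-unst} gives
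\[\lambda(V,W)\le1+\ell h\,r(n\dim V)/n,\]
and the right-hand side tends to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Proposition \ref{p-K}, the number $\lambda(V,W)$ satisfies all the inequalities in the theorem. Conversely, let $s/t$ be a positive rational number satisfying them. We must show that $\lambda(V,W)\le s/t$.

The isotropy group of a point of $n(V\oplus W)$ is the pointwise stabiliser of a subspace of $V\oplus W$. It therefore occurs already for $n=\dim(V\oplus W)$. So the spheres $S(n(V\oplus W))$ have only finitely many orbit types altogether. Let $H_1,\dots,H_\ell$ represent them, and choose the sets $\cA_i$ as above.

Put $V'=tV\otimes\bC$ and $W'=sW\otimes\bC$. For $A\in\cA_i$, subgroups and cyclic sections of $A$ lift to subgroups and cyclic sections of $G$. Hence Proposition \ref{p-div} applies to the $A$-representations $V'^{H_i}$ and $W'^{H_i}$. There are finitely many pairs $(i,A)$, so one constant $c$ serves for all of them. Proposition \ref{p-map} now gives $\lambda(NV',(N+c)W')\le1$ for every $N\ge1$. By (\ref{e-hom}), this means $\lambda(V,W)\le(N+c)s/Nt$. Let $N\to\infty$.
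\end{proof}

\section{The case of finite $p$-groups}
Let $G$ be a finite $p$-group and $\rho$ its reduced real regular representation. Then $\rho^K=0$ only for $K=G$. So if $W\supset\rho$ and $V^G=W^G=0$, the pair $(V,W)$ is admissible, and only the cyclic quotients $G/H$ occur in Theorem \ref{t2}.

\begin{proposition}\label{p-nonab}
If $G$ is non-abelian, then $\beta_G=0$.
\end{proposition}
\begin{proof}
Let $V$ be an irreducible unitary representation of degree greater than one. The commutator subgroup fixes no non-zero vector of $V$, so $V^H=0$ whenever $G/H$ is cyclic. Theorem \ref{t2} gives $\lambda(V,\rho)=0$, and we conclude by (\ref{e-hom}).
\end{proof}

\begin{proposition}\label{p-ab}
If $G$ is abelian, then $\beta_G=1/\kappa(G)$.
\end{proposition}
\begin{proof}
Let $p^k$ be the exponent of $G$. For $0\ne\chi\in\wh G$ put
\[P(\chi)=\{(j,\psi)\mid j\ge0,\ \psi\in\wh G\smallsetminus p\wh G,\ p^j\psi=\chi\}.\]
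Let $s\le k-1$ be the largest integer with $\chi\in p^s\wh G$, and recall that $\wh G\cong G$. For $j\le s$ the equation $p^j\psi=\chi$ has $|G[p^j]|$ solutions. The number of these that lie in $p\wh G$ is $|G[p^{j+1}]|/|G[p]|$ if $j<s$, and $0$ if $j=s$. Therefore
\[|P(\chi)|=1+\Bigl(1-\frac1{|G[p]|}\Bigr)\sum_{j=1}^s|G[p^j]|.\]
In particular $1\le|P(\chi)|\le\kappa(G)$, and $|P(\chi)|=\kappa(G)$ when $s=k-1$. Grouping the pairs $(j,\psi)$ according to the subgroup generated by $\psi$, we also have $|P(\chi)|=\sum_Cn_C(\chi)$, where $C$ runs over the cyclic subgroups of $\wh G$ not contained in $p\wh G$.

Suppose that there is a $G$-map $S(V)\to S(W)$ with $V^G=W^G=0$. Add the inequalities of Proposition \ref{p-K} for the quotients of $G$ dual to these subgroups $C$. The result is
\[\dim V\le\sum_{\chi\in V\otimes\bC}|P(\chi)|\le\sum_{\chi\in W\otimes\bC}|P(\chi)|\le\kappa(G)\dim W.\]
Hence $\beta_G\ge1/\kappa(G)$.

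For the converse, choose $0\ne\chi\in p^{k-1}\wh G$ and let
\[V=\bigoplus_{(j,\psi)\in P(\chi)}\psi,\]
a unitary representation with $\dim V=2\kappa(G)$. Let $G/H$ be a cyclic quotient with character group $C$. A summand $\psi$ of $V$ that lies in $C$ generates $C$, because $\psi\notin p\wh G$. So $n_C(\psi)=1$ for these summands, and there are at most $n_C(\chi)$ of them. It follows that $\nu_{G/H}(V)\le\nu_{G/H}(\chi)$. Theorem \ref{t2} now gives $\lambda(NV,N\chi\oplus\rho)\le1$ for all $N\ge1$. By (\ref{e-hom}),
\[\beta_G\le\frac{2N+|G|-1}{2N\kappa(G)},\]
and we let $N\to\infty$.
\end{proof}

\section{The case of extensions of a torus by $C_p$}
Let $1\to T\to G\to C_p\to1$ be as in Proposition \ref{p-ext}. Nagasaki \cite{N2} treated $S^1\times C_p$ by composing with power maps to kill obstructions. We adapt this idea by passing to the telescope of the power maps, where the relevant homotopy groups become rational.

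Let $L$ be a complex line on which $G$ acts with kernel $T$. Characters of $T$ are now written multiplicatively. We realise the induced representation of such a character $\chi$ as
\[U(\chi)=\{x:G\to\bC\mid x(tg)=\chi(t)x(g)\text{ for all }t\in T,\ g\in G\},\]
with $G$ acting by right translation. Its restriction to $T$ is the sum of the $p$ conjugates of $\chi$. Given non-trivial characters $\chi_1,\dots,\chi_r$, put $U_N=\bigoplus_iU(\chi_i^N)$. Then $U_N\oplus2L$ has no non-zero fixed vector, and its dimension is $2pr+4$ for every $N\ge1$. We write $H_0$ for the identity component of a group $H$.

\begin{lemma}\label{l-tel}
Let $X=S(V)$ be a representation sphere of $G$, and let $X'=\{x\in X\mid G_x\not\subset T\}$. Suppose that
\begin{enumerate}
\item $U_1^{H_0}\ne0$ for every isotropy group $H$ of $X$ contained in $T$;
\item there is a $G$-map $f:X'\to S(U_1)$.
\end{enumerate}
Then there is a $G$-map $X\to S(U_N\oplus2L)$ for some $N$.
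\end{lemma}
\begin{proof}
Put $Y_i=S(U_{i!}\oplus2L)$. Raising the values of functions to the power $i+1$, keeping the component in $2L$ and normalising defines a $G$-map $Y_i\to Y_{i+1}$. Let $Y$ be the mapping telescope of $Y_1\to Y_2\to\cdots$.

Let $H\le T$ be an isotropy group of $X$, and put $u=\dim_\bC U_1^{H_0}\ge1$. If $|H/H_0|$ divides $i!$, then a character $\theta^{i!}$ of $T$ is trivial on $H$ exactly when $\theta$ is trivial on $H_0$. So for large $i$ the map $Y_i^H\to Y_{i+1}^H$ is a map of degree $(i+1)^u$ between spheres of dimension $2u+3$. Hence $Y^H$ is simply connected and its homotopy groups are $\bQ$-vector spaces.

Let $\cM$ be the space of $T$-maps $X\to Y$ that agree with $f$ on $X'$, where we regard $S(U_1)\subset Y_1\subset Y$. The group $C_p=G/T$ acts on $\cM$ by conjugation. The closed set $X'$ is a subcomplex in any finite $G$-CW structure on $X$. Thus $X$ is obtained from $X'$ by attaching finitely many $T$-cells $T/H\times D^j$, with $H$ as above. Accordingly $\cM$ is the top of a finite tower of fibrations over a point, whose non-empty fibres are equivalent to spaces $\Omega^jY^H$. By the homotopy exact sequences and the five lemma, $\pi_k(\cM)$ is a $\bQ$-vector space for all $k\ge2$ and all base points.

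Extend $f$ to a $G$-map $\tilde f$ from $X$ to the unit disc of $U_1$. The formula
\[z\longmapsto\Bigl(x\mapsto\bigl(\tilde f(x),\,(1-\|\tilde f(x)\|^2)^{1/2}z\bigr)\Bigr)\]
defines a $C_p$-map $S(2L)\to\cM$. Its image lies in one path component $\cM'$, which is therefore invariant. Since $S(2L)$ is the $3$-skeleton of $EC_p=S(\infty L)$, we have a section of $EC_p\times_{C_p}\cM'\to BC_p$ over the $3$-skeleton. The obstructions to continuing it lie in the groups $H^{k+1}(BC_p;\pi_k(\cM'))$, $k\ge3$, with local coefficients. These groups vanish, as the coefficients are rational. So there is a $C_p$-map $\Phi:S(bL)\to\cM$ for every $b$.

All isotropy groups of the $G$-manifold $X\smallsetminus X'$ lie in $T$. For large $b$, obstruction theory thus gives a $G$-map $\sigma:X\smallsetminus X'\to S(bL)$. Define
\[\Psi(x)=\Phi(\sigma(x))(x)\quad(x\notin X'),\qquad\Psi(x)=f(x)\quad(x\in X').\]
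This map is equivariant. It is continuous along $X'$ because $S(bL)$ is compact and every $\Phi(z)$ agrees with $f$ on $X'$. Its image lies in a finite part of the telescope, which retracts equivariantly onto some $Y_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-ext}]
Suppose first that $G$ is non-abelian, and fix $a\in G\smallsetminus T$. As $a$ does not centralise $T$, there is a character $\chi$ of $T$ such that $\psi(t)=\chi(t)\chi(ata^{-1})^{-1}$ is non-trivial. Take
\[U_1=U(\chi)\oplus U(\psi),\qquad V=nU(\chi),\]
and view the elements of $V$ as functions $x:G\to\bC^n$. Condition (1) of Lemma \ref{l-tel} holds, since a subgroup that fixes a point of $S(V)$ fixes a non-zero vector of $U(\chi)$.

With the Hermitian product on $\bC^n$, linear in the first variable, define
\[q(x)(g)=\langle x(g),x(ag)\rangle.\]
Then $q(x)(tg)=\psi(t)q(x)(g)$, and $q$ commutes with right translations. So $q$ is a $G$-map $V\to U(\psi)$. Let $x\in S(V)$ be fixed by some $g\notin T$. Every element of $G$ has the form $tg^j$, and $x(tg^j)=\chi(t)x(1)$. Thus all values of $x$ are non-zero multiples of the same non-zero vector, and $q(x)\ne0$. Therefore $q/\|q\|$ is a map as in condition (2). The lemma gives $b_G(n)\le4p+4$.

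If $G$ is abelian, it has $S^1\times C_p$ as a quotient, and the assertion is known from \cite{N2}. It also follows from the lemma, using the representations of that paper. Let $V_{k,l}$ be the character $(t,\xi)\mapsto t^k\xi^l$ of $S^1\times C_p$, where $C_p$ is the group of $p$-th roots of unity. Take $V=\bigoplus_{i=0}^{n-1}V_{p^i,1}$ and $U_1=U(\chi)$ with $\chi(t)=t^{p^n}$. All isotropy groups of $S(V)$ are finite, which gives (1). The set $X'$ is the disjoint union of the circles $S(V_{p^i,1})$. The maps $z\mapsto z^{p^{n-i}}$ send these to $S(V_{p^n,0})\subset S(U_1)$, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The first assertion of (1) is Proposition \ref{p-ab}. For a torus, $\beta_G\ge1$ is the classical Borsuk-Ulam theorem for tori \cite{FH}, and identity maps give $\beta_G\le1$. In (2), unboundedness is \cite[Theorem 1]{B} and sublinearity is Proposition \ref{p-nonab}. For (3), let $G$ be neither a finite $p$-group nor a torus. If $G$ is not $p$-toral for any $p$, then $b_G$ is bounded by \cite[Theorem 2]{B}. Otherwise $G$ has a subgroup of finite index that is an extension of a non-trivial torus by $C_p$, and we apply Proposition \ref{p-ext} and Lemma \ref{l-red}.
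\end{proof}

\begin{remark}
By Theorem \ref{t2}, the least $m$ with a $G$-map $S(nV)\to S(mW)$ is $\lambda(V,W)n+o(n)$. The error cannot be replaced by $O(1)$ in general, as the pair $(V,\rho)$ of Proposition \ref{p-nonab} shows together with \cite[Theorem 1]{B}. We have not determined the order of growth of $b_G$ for non-abelian $p$-groups, nor whether $b_G(n)-n/\kappa(G)$ is bounded for all abelian $p$-groups. Our error terms depend on the function $r(d)$. The closely related Adams-Novikov vanishing curve is conjectured by Hopkins and Smith to grow like $d^{1/2+o(1)}$; see \cite[Conjecture 2.2]{Bu}.
\end{remark}

\end{document}
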